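\documentclass[12pt]{article}
\usepackage[body={16cm,24cm}]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\q}{\mathsf q}
\newcommand{\e}{\mathrm e}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\rb}{\overline r}
\newcommand{\rc}{r_{\rm cl}}
\newcommand{\Wb}{\overline W}
\newcommand{\Fb}{\overline F}
\newcommand{\HT}{\widetilde H}
\newcommand{\cA}{\mathcal A}
\newcommand{\Li}{\operatorname{Li}_2}
\newenvironment{statement}[1]{\par\medskip\noindent{\it #1.}\ }{\par\medskip}

\title{From the discrete sine-Gordon model\\
to the chiral Potts model: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bazhanov found that near a root of unity the Yang-Baxter equation of the
quantum discrete sine-Gordon model separates into a classical equation and a
finite-dimensional one, and that the second is the star-triangle relation of
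the chiral Potts model. We give a short, self-contained proof. The $R$-matrix
permutes the coefficients of a single three-term operator. This forces the
left side of the Yang-Baxter equation to equal its transpose, which is the
right side. The argument covers all roots of unity and all orders of the
expansion at once. A monomial substitution then turns the classical equation
into the chiral Potts curve, and the finite-dimensional factors into the
Boltzmann weights.
\end{abstract}

\section{Introduction}

The rapidities of the chiral Potts model \cite{AuY87,BPA88} run over a curve
of high genus, and its weights are not functions of a rapidity difference.
The model nevertheless has close relatives which do have the difference
property. One is the six-vertex model \cite{BS90}. Another is the quantum
discrete sine-Gordon model \cite{FV93,BKP}, which at a root of unity becomes
a system of $N$-valued spins on a classical background \cite{BBR}. Bazhanov
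\cite{Baz08} made the second relationship precise. His result has four parts.
\begin{itemize}
\item[(i)] Near a root of unity the sine-Gordon $R$-matrix is a product
\eqref{split} of a singular classical factor and a finite quantum factor, and
it satisfies the Yang-Baxter equation \eqref{YBE}.
\item[(ii)] The classical factor satisfies this equation by itself. Removing
it leaves a twisted equation \eqref{twisted} for the quantum factor.
\item[(iii)] The twisted equation is, factor by factor, the star-triangle
relation \eqref{STR} of the $N$-state chiral Potts model.
\item[(iv)] On a constant background the quantum part of the evolution
operator is the chiral Potts transfer matrix \eqref{transfer}.
\end{itemize}
The proof in \cite{Baz08} starts from noncommutative rational exchange
relations for each side of the Yang-Baxter equation. It continues with
Campbell-Hausdorff series, whose convergence is assumed, and with saddle
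point integrals which justify the two leading orders. Part (iii) depends on
eight relations among the parameters, whose derivation is omitted there
because of its length.

Other routes to parts of the result are known. The star-triangle relation
alone can be checked by recurrences for Fourier transforms \cite{AYP89} (see
\cite{Zhang} for a recent account), but this says nothing about the
sine-Gordon model. The Yang-Baxter equation for a ratio of quantum
dilogarithms follows from six applications of the pentagon identity
\cite{Kas15}, once that identity has been proved. The chiral Potts model and
its higher rank versions also arise as saddle point limits of elliptic
hypergeometric integral identities \cite{BS10,Yam26}.

Here we prove (i)--(iv) directly from the difference equation that defines
the $R$-matrix. No pentagon identity, summation formula or integral is used.
There are two observations. First, the $R$-matrices permute the coefficients
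of $au+b\,\q vu+cv$, where $uv=\q^2vu$. So the left side of the Yang-Baxter
equation conjugates this operator to its transpose, and we show that it must
then be symmetric. That is already the Yang-Baxter equation, with no scalar
factor left to determine. Second, if the homogeneous coordinates of a
rapidity are scaled so that $a=bcd$, then the parameters of the two models
are related by monomials, and (iii) takes a few lines.

Several ingredients are borrowed. Moving a short sum of Weyl monomials
through $q$-exponentials and then looking at its commutant is a familiar way
to prove Sch\"utzenberger's identity; see Volkov \cite{Vol05}. Reading the
star-triangle relation as a Coxeter relation for permutations of parameters
is the approach of Derkachov and collaborators, e.g.\ \cite{CD13}. Our
symmetry lemma is modelled on the theorem of Taussky and Zassenhaus
\cite{TZ59} that a matrix conjugating a nonderogatory matrix to its transpose
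is symmetric. The cancellation of the singular factors follows
\cite{BR95,BBR,Baz08}, and the passage from the periodicity of the weights to
the curve goes back to \cite{BPA88,AYP89}.

Section 2 defines the model and factorizes its $R$-matrix. Section 3
completes the proof of (i) and (ii). Section 4 recalls the chiral Potts
model, and Section 5 proves (iii) and (iv).

\section{The quantum discrete sine-Gordon model}

\subsection{Definitions}

The variables $w_n$, $n\in\mathbb Z/2L\mathbb Z$, $L\ge2$, obey
$w_nw_{n-1}=\q^2w_{n-1}w_n$, and those which are not neighbours commute. A
time step is conjugation by
\begin{equation}\label{U}
{\bf U}=\prod_{n=0}^{L-1}r(\kappa^2,w_{2n})\prod_{n=0}^{L-1}r(\kappa^2,w_{2n+1}),
\end{equation}
where $\kappa$ is a parameter and the $R$-matrix $r(\la,x)$ solves
\begin{equation}\label{diff}
r(\la,\q^2x)=f(\la,\q x)\,r(\la,x),\qquad r(1,x)=1,\qquad
f(\la,x)=\frac{1+\la x}{\la+x}.
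\end{equation}

Let $N\ge1$ and $\q=\e^h\q_0$. Here $h$ is a formal variable,
$(-\q_0)^N=-1$, and $\om=\q_0^{-2}$ is a primitive $N$-th root of unity. We
write $\om^{1/2}=-1/\q_0$. A pair of neighbours, $uv=\q^2vu$, is realized as
\begin{equation}\label{uv}
u=\e^QZ^{-1},\quad v=\e^PX,\qquad
[Q,P]=2h,\quad Z^{-1}X=\q_0^2XZ^{-1},\quad X^N=Z^N=1.
\end{equation}
The matrices $X_{mn}=\delta_{m,n+1}$ and $Z_{mn}=\om^m\delta_{mn}$, with
indices modulo $N$, commute with $Q$ and $P$.

Let $\cA$ be the algebra of formal power series in $Q,P,h$ with $N\times N$
matrix coefficients. For $Y\in\cA$ we denote by $Y_0$ its value at $h=0$,
a matrix series in commuting variables $Q,P$. Operators depending on spectral
parameters $\la,\mu$ are expanded in powers of $\log\la$ and $\log\mu$, with
coefficients in $\cA[h^{-1}]$. All products below are then well defined. An
operator is \emph{regular} if no negative powers of $h$ occur, and $O(h)$
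means $h$ times a regular operator. The functions left at $h=0$ will be
holomorphic near $\la=\mu=1$, $Q=P=0$. Identities between them therefore hold
for numerical values near this point, and elsewhere by analytic continuation,
which fixes all branches.

\subsection{The $R$-matrix at roots of unity}

Put $x=\e^Tz$ with $z^N=1$, and expand
\[
\log f(\la,\q_0x)=\sum_{j=0}^{N-1}g_j(T)z^j,\qquad
\log r(\la,x)=\sum_{j=0}^{N-1}\rho_j(T)z^j,
\]
both logarithms being zero at $\la=1$. The $g_j$ are holomorphic near
$\la=1$, $T=0$, because $1+\q_0z\neq0$. Since
$\prod_zf(\la,\q_0\e^Tz)=f(\la^N,\e^{NT})$, the coefficient $g_0$ equals
\begin{equation}\label{theta}
\theta(\la,T)=\frac1N\log f(\la^N,\e^{NT}).
\end{equation}
Write $\partial=\partial/\partial T$. Then $\theta=2\,\partial\HT$, where
$\HT(\la,x)=N^{-2}H(\la^N,x^N)$ and\footnote{Formulae \eqref{H},
\eqref{twelve} and \eqref{modulus} correct some misprints in their
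counterparts in \cite{Baz08}.}
\begin{equation}\label{H}
H(\la,x)=-\tfrac12\bigl\{\Li(-\la x)+\Li(-\la/x)+\tfrac12\log^2x+\pi^2/6\bigr\},
\qquad H(1,x)=0.
\end{equation}
Equation \eqref{diff} now reads
\[
(\q_0^{2j}\e^{h\partial}-\e^{-h\partial})\,\rho_j=g_j .
\]
For $j\ne0$ the operator is invertible, and $\rho_j=g_j/(\q_0^{2j}-1)+O(h)$.
For $j=0$ we take $\rho_0=(\partial/\sinh h\partial)\HT=\HT/h+O(h)$. Any
other choice multiplies $r$ by a scalar function of $\la$ and $h$, which
cancels from the Yang-Baxter equation. Thus
\begin{equation}\label{split}
r(\la,x)=\e^{\HT(\la,x)/h}\,\rb(\la,x)\,(1+O(h)),\qquad
\log\rb(\la,x)=\sum_{j=1}^{N-1}\frac{g_jz^j}{\q_0^{2j}-1}.
\end{equation}
By construction the quantum factor $\rb$ satisfies
\begin{equation}\label{rec}
\frac{\rb(\la,x)}{\rb(\la,x/\om)}=\e^{\theta(\la,T)}\,
\frac{\la+\q_0x}{1+\q_0\la x},\qquad
\prod_{n=0}^{N-1}\rb(\la,\om^nx)=1.
\end{equation}
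Together with $\rb(1,x)=1$ these relations determine it. They are satisfied
by the product $\prod_{j=0}^{N-1}f(\la,\q_0^{2j+1}x)^{(2j+1-N)/2N}$, which is
the form of $\rb$ used in \cite{Baz08}. We shall need only \eqref{rec}.

\section{The Yang-Baxter equation}

\subsection{Permuting three coefficients}

\begin{statement}{The Yang-Baxter equation}
For every $N\ge1$, and to all orders in $h$,
\begin{equation}\label{YBE}
r(\la,u)\,r(\la\mu,v)\,r(\mu,u)=r(\mu,v)\,r(\la\mu,u)\,r(\la,v).
\end{equation}
\end{statement}

Define a transposition $*$ as the linear map which reverses products, fixes
$h,\la,\mu$, and exchanges $Q\leftrightarrow P$, $Z^{-1}\leftrightarrow X$.
It respects the relations \eqref{uv}, exchanges $u$ and $v$, and fixes $vu$.
If $\Phi$ is the left side of \eqref{YBE}, then the right side is $\Phi^*$.
Set
\[
M(a,b,c)=a\,u+b\,\q vu+c\,v,\qquad\text{so that}\quad M(a,b,c)^*=M(c,b,a).
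\]
By \eqref{diff} we have $r(\la,u)\,v=v\,f(\la,\q u)\,r(\la,u)$. Clearing the
denominator gives
\[
r(\la,u)\,(\q vu+\la v)=(\la\,\q vu+v)\,r(\la,u).
\]
Since $r(\la,u)$ commutes with $u$, this relation and its transpose say that
\begin{equation}\label{swap}
\begin{aligned}
r(c/b,u)\,M(a,b,c)&=M(a,c,b)\,r(c/b,u),\\
r(b/a,v)\,M(a,b,c)&=M(b,a,c)\,r(b/a,v).
\end{aligned}
\end{equation}
Take $(a,b,c)=(1,\la,\la\mu)$ and $M=M(a,b,c)$. The factors of $\Phi$, read
from the right, perform the exchanges
\[
(a,b,c)\to(a,c,b)\to(c,a,b)\to(c,b,a).
\]
Hence $\Phi M=M^*\Phi$. Transposing gives $\Phi^*M=M^*\Phi^*$, and so
\begin{equation}\label{inter}
(\Phi-\Phi^*)\,M=M^*\,(\Phi-\Phi^*).
\end{equation}

Suppose that $\Phi\neq\Phi^*$. Let $Y$ be a nonzero coefficient of
$\Phi-\Phi^*$ of lowest total degree in $\log\la$, $\log\mu$. Then $Y^*=-Y$,
and by \eqref{inter} $Y$ commutes with $S=M(1,1,1)$. The next lemma excludes
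this, and so proves \eqref{YBE}.

\begin{statement}{The symmetry lemma}
If $Y\in\cA[h^{-1}]$ commutes with $S=u+\q vu+v$ and $Y^*=-Y$, then $Y=0$.
\end{statement}

Otherwise, after multiplying by a power of $h$, we may assume that $Y\in\cA$
and $Y_0\ne0$. Any two terms $\xi,\eta$ of $S$, taken in the order written,
obey $\xi\eta=\q^2\eta\xi$. The $q$-binomial formula at a root of unity,
$(\xi+\eta)^N=\xi^N+\eta^N$, and the equality $\q_0^{N^2}=1$ give
\[
S^N=I+hK,\qquad I=\e^{NQ}+\e^{NQ}\e^{NP}+\e^{NP},\qquad K\in\cA .
\]
For $0<j<N$ each monomial in $S_0^j$ is traceless. So the characteristic
polynomial of $S_0$ is $t^N-I$.

First restrict to the line $P=Q$, and work over the field $\mathbb C((Q))$.
There $S_0$ has distinct eigenvalues, so $Y_0$ is a polynomial in $S_0$.
On this line $*$ fixes both $S_0$ and the scalars. Hence $Y_0=Y_0^*=-Y_0$
there, and we can write
\[
Y_0=(Q-P)^nG,\qquad n\ge1,\qquad G|_{P=Q}\ne0 .
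\]
Next, the terms of order $h$ in $[S^N,Y]=0$ give
\[
2\,(\partial_QI\,\partial_PY_0-\partial_PI\,\partial_QY_0)+[K_0,Y_0]=0 .
\]
Divide by $(Q-P)^{n-1}$ and put $P=Q$. What remains is
$-2n\,(\partial_QI+\partial_PI)\,G=0$. This is a contradiction, since
$\partial_QI+\partial_PI$ has constant term $4N$. The lemma is proved.

\subsection{The classical and the twisted equations}

Let $\rc(\la,x)$ be the $R$-matrix of the case $N=1$, with $\la,T,h$ replaced
by $\la^N,NT,N^2h$. Since $[NQ,NP]=2N^2h$, it satisfies \eqref{YBE} exactly.
By \eqref{split},
\begin{equation}\label{rcl}
\log\rc=\HT/h+O(h),\qquad r=(\rb+O(h))\,\rc .
\end{equation}
The conjugations $Y\mapsto\rc\,Y\rc^{-1}$ fix $X$ and $Z$, and up to $O(h)$
they are the substitutions
\begin{equation}\label{shear}
\rc(\la,u):\ P\mapsto P+\theta(\la,Q),\qquad
\rc(\la,v):\ Q\mapsto Q-\theta(\la,P),
\end{equation}
with the other variable fixed. In particular they preserve regularity, so
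factors $1+O(h)$ can be moved through $\rc$. It follows that $\e^{\HT/h}$
also satisfies \eqref{YBE}, up to a factor $1+O(h)$.

Now conjugate $(Q,P)$ by the two sides of \eqref{YBE} for $\rc$, and set
$h=0$. Both sides give the same pair, which we call $(Q'',P'')$. Computing it
by \eqref{shear} from the left side gives the first column below, and from
the right side the second:
\begin{equation}\label{six}
\begin{aligned}
P'&=P+\theta(\la,Q), &\qquad\qquad Q'&=Q-\theta(\mu,P),\\
Q''&=Q-\theta(\la\mu,P'), & P''&=P+\theta(\la\mu,Q'),\\
P''&=P'+\theta(\mu,Q''), & Q''&=Q'-\theta(\la,P'').
\end{aligned}
\end{equation}
The first two rows define the primed variables, and the last row is then a
pair of identities. Finally, insert \eqref{rcl} into \eqref{YBE}, move the
factors $\rc$ to the right, cancel them, and set $h=0$. This proves the
following.

\begin{statement}{The twisted Yang-Baxter equation}
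With the variables \eqref{six},
\begin{equation}\label{twisted}
\rb(\la,\e^{Q}Z^{-1})\,\rb(\la\mu,\e^{P'}X)\,\rb(\mu,\e^{Q''}Z^{-1})
=\rb(\mu,\e^{P}X)\,\rb(\la\mu,\e^{Q'}Z^{-1})\,\rb(\la,\e^{P''}X).
\end{equation}
\end{statement}

\subsection{The twelve-term dilogarithm identity}

In \cite{Baz08} the classical equation at numerical $\la,\mu$ is expressed by
two identities, one for the saddle point exponents and one for the Gaussian
determinants. We do not need them, but both follow at once from \eqref{six}.
The first is
\begin{equation}\label{twelve}
\begin{aligned}
&\HT(\la,\e^Q)+\HT(\la\mu,\e^{P'})+\HT(\mu,\e^{Q''})+\tfrac12(Q-Q'')(P''-P')\\
&\qquad=\HT(\mu,\e^P)+\HT(\la\mu,\e^{Q'})+\HT(\la,\e^{P''})+\tfrac12(Q-Q')(P''-P).
\end{aligned}
\end{equation}
Indeed, at fixed $\la,\mu$ each side has the differential
$\frac12(P''-P)\,dQ+\frac12(Q-Q'')\,dP''$, and the sides agree at $Q=P=0$,
where all six variables vanish. As this differential is closed, we have
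$\partial Q''/\partial Q=\partial P/\partial P''$ in the coordinates
$(Q,P'')$. Taking reciprocals gives the second identity,
\[
1-\partial\theta(\la\mu,P')\,\partial\theta(\mu,Q'')
=1-\partial\theta(\la\mu,Q')\,\partial\theta(\mu,P).
\]

\section{Chiral Potts model}

From now on $N\ge2$. Fix $k,k'\neq0$ with $k^2+k'^2=1$. A rapidity
\cite{BPA88} is a point $p=(a_p:b_p:c_p:d_p)$ of the curve
\begin{equation}\label{curve}
kA+k'C=D,\qquad kB+k'D=C,
\end{equation}
where $A,B,C,D$ stand for $a^N,b^N,c^N,d^N$. These equations imply
$A+k'B=kD$ and $k'A+B=kC$. Their sum and difference give the equivalent form
\begin{equation}\label{curve2}
\frac{A\pm B}{D\pm C}=\frac{1\mp k'}{k}.
\end{equation}
The Boltzmann weights are $N$-periodic functions, defined up to normalization
by
\begin{equation}\label{weights}
\frac{W_{pq}(n)}{W_{pq}(n-1)}=\frac{d_pb_q-a_pc_q\om^n}{b_pd_q-c_pa_q\om^n},
\qquad
\frac{\Wb_{pq}(n)}{\Wb_{pq}(n-1)}=\frac{\om a_pd_q-d_pa_q\om^n}{c_pb_q-b_pc_q\om^n}.
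\end{equation}
For three rapidities $p,q,r$ the star-triangle relation, which we do not
assume, is
\begin{equation}\label{STR}
\sum_{s=0}^{N-1}\Wb_{qr}(m-s)\,W_{pr}(l-s)\,\Wb_{pq}(s-n)
=R_{pqr}\,W_{pq}(l-m)\,\Wb_{pr}(m-n)\,W_{qr}(l-n),
\end{equation}
with $R_{pqr}$ independent of the spins $l,m,n$.

To write it in matrix form \cite{MS90}, define functions of $z$, $z^N=1$, by
\[
F_{pq}(\om^n)=W_{pq}(n),\qquad \Fb_{pq}(z)=\sum_{n=0}^{N-1}\Wb_{pq}(n)z^n .
\]
A common shift of the spins makes $l=0$, and then \eqref{STR} is the $(m,n)$
entry of
\begin{equation}\label{STRop}
R_{pqr}\,F_{pq}(Z^{-1})\,\Fb_{pr}(X)\,F_{qr}(Z^{-1})
=\Fb_{qr}(X)\,F_{pr}(Z^{-1})\,\Fb_{pq}(X).
\end{equation}
The definitions \eqref{weights} become
\begin{equation}\label{Frec}
\frac{F_{pq}(z)}{F_{pq}(z/\om)}=\frac{d_pb_q-a_pc_qz}{b_pd_q-c_pa_qz},\qquad
\frac{\Fb_{pq}(z)}{\Fb_{pq}(z/\om)}=\frac{c_pb_q-a_pd_qz}{b_pc_q-d_pa_qz}.
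\end{equation}
For the second formula, clear the denominators in \eqref{weights}, multiply
by $(z/\om)^n$ and sum over $n$. Note that the two formulae differ only by
$c\leftrightarrow d$.

\section{The correspondence between the two models}

\subsection{The star-triangle relation}\label{sec:dict}

Label the arguments in \eqref{twisted} by the pairs $ij=pq,\,pr,\,qr$, as
suggested by \eqref{STRop}:
\[
\begin{array}{c|ccc}
ij&pq&pr&qr\\ \hline
\la_{ij}&\la&\la\mu&\mu\\
Q_{ij}&Q&Q'&Q''\\
P_{ij}&P''&P'&P
\end{array}
\]
Any three nonzero numbers are the pairwise products of three others. So we
can choose $a_i,b_i,c_i,d_i$, $i=p,q,r$, such that
\begin{equation}\label{dict}
\la_{ij}=\frac{b_j}{b_i},\qquad
\e^{Q_{ij}}=\om^{1/2}c_ic_j,\qquad
\e^{P_{ij}}=\om^{1/2}d_id_j,\qquad a_i=b_ic_id_i .
\end{equation}
A common factor of $b_p,b_q,b_r$ remains free.

\begin{statement}{The correspondence}
For generic $\la,\mu,Q,P$ this factor can be chosen so that $p,q,r$ lie on
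one curve \eqref{curve}. With a suitable normalization of the weights,
\begin{equation}\label{ident}
\rb(\la_{ij},\e^{Q_{ij}}z)=F_{ij}(z),\qquad
\rb(\la_{ij},\e^{P_{ij}}z)=\Fb_{ij}(z).
\end{equation}
Hence \eqref{twisted} is the star-triangle relation with $R_{pqr}=1$.
Conversely, every generic choice of a curve and three rapidities arises in
this way.
\end{statement}

Under \eqref{dict}, the exponentials of the six relations \eqref{six} become
\begin{equation}\label{ratio}
\e^{\theta(\la_{ij},Q_{ij})}=\frac{d_i}{d_j},\qquad
\e^{\theta(\la_{ij},P_{ij})}=\frac{c_i}{c_j}.
\end{equation}
Since $(\om^{1/2})^N=-1$, the $N$-th power of the first is
$D_i/D_j=(B_i-B_jC_iC_j)/(B_j-B_iC_iC_j)$. The second gives the same with
$C\leftrightarrow D$. Clearing denominators and using $A=BCD$, we get
\begin{equation}\label{period}
D_iB_j-A_iC_j=D_jB_i-A_jC_i,\qquad C_iB_j-A_iD_j=C_jB_i-A_jD_i .
\end{equation}
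The sum and difference of these equations are
\[
(A_i\pm B_i)(D_j\pm C_j)=(A_j\pm B_j)(D_i\pm C_i).
\]
In other words, the two numbers
\[
\gamma_\pm=\frac{A_i\pm B_i}{D_i\pm C_i}=B_i\,\frac{C_iD_i\pm1}{D_i\pm C_i}
\]
do not depend on $i$. We require that no numerator or denominator here
vanishes, and that $\gamma_+^2\neq\gamma_-^2$. This holds generically, even
at $\la=\mu=1$, where $C_i^2=-\e^{NQ}$ and $D_i^2=-\e^{NP}$ are independent.
Use the free factor to make $\gamma_+\gamma_-=1$. Then $p,q,r$ satisfy
\eqref{curve2} with
\[
k=\frac2{\gamma_-+\gamma_+},\qquad
k'=\frac{\gamma_--\gamma_+}{\gamma_-+\gamma_+},\qquad k^2+k'^2=1 .
\]

Next let $x=\e^{Q_{ij}}z$, so that $\q_0x=-c_ic_jz$. By \eqref{rec} and
\eqref{ratio},
\[
\frac{\rb(\la_{ij},x)}{\rb(\la_{ij},x/\om)}
=\frac{d_i}{d_j}\cdot\frac{b_j-b_ic_ic_jz}{b_i-b_jc_ic_jz}
=\frac{d_ib_j-a_ic_jz}{b_id_j-c_ia_jz}.
\]
This is the recurrence \eqref{Frec} for $F_{ij}$. Replacing $Q_{ij}$ by
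$P_{ij}$ exchanges $c$ and $d$, and gives the recurrence for $\Fb_{ij}$. This
proves \eqref{ident}. By \eqref{rec}, the normalization is one in which all
six matrices in \eqref{STRop} have determinant one.

For the converse, scale three generic rapidities so that $a_i=b_ic_id_i$, and
use \eqref{dict} to define $\la_{ij},Q_{ij},P_{ij}$. This inverts the
construction above locally, so its image contains an open subset of the
four-dimensional manifold of data $(k,k',p,q,r)$. That manifold is connected:
the conic $k^2+k'^2=1$ is irreducible, and for $kk'\ne0$ the curve
\eqref{curve} is a smooth complete intersection in $\mathbb P^3$, hence
connected. Analytic continuation therefore carries \eqref{ident} and
\eqref{twisted} to every generic point of it. The proof is complete.

\medskip
The modulus can be read off from any one pair $ij$. Put
$\Lambda=\la_{ij}^N$, $U=\e^{NQ_{ij}}=-C_iC_j$ and $V=\e^{NP_{ij}}=-D_iD_j$.
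The four linear equations of the curve give
\[
k(B_iC_j-D_iA_j)=C_iC_j-D_iD_j,\qquad k(C_iB_j-A_iD_j)=B_iB_j-A_iA_j .
\]
Multiplying these and using $A=BCD$, we obtain
\begin{equation}\label{modulus}
k^2=\frac{(1-UV)(1-V/U)}{(1+\Lambda V)(1+V/\Lambda)}.
\end{equation}
Also, \eqref{dict} immediately gives the homogeneous relations
\[
\om^{-1/2}\la_{ij}^{-1}\e^{Q_{ij}}=\frac{a_ic_j}{d_ib_j},\qquad
\om^{-1/2}\la_{ij}\,\e^{Q_{ij}}=\frac{a_jc_i}{d_jb_i},
\]
and the same for $P_{ij}$ with $c\leftrightarrow d$. Four of these twelve
relations define the rapidities in \cite{Baz08}. The other eight are those
whose derivation was omitted there.

\subsection{The evolution operator}

On the whole chain take a pair $X_n,Z_n$ for each $n$ modulo $L$, and put
\[
w_{2n}=\e^{T_{2n}}X_n,\qquad w_{2n+1}=\e^{T_{2n+1}}Z_n^{-1}Z_{n+1},\qquad
[T_n,T_{n-1}]=2h,
\]
where $T$'s which are not neighbours commute. Let ${\bf U}_{\rm cl}$ be the
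product \eqref{U} with $\rc$ in place of $r$. By \eqref{shear}, the values
$\hat T_n$ of ${\bf U}_{\rm cl}^{-1}T_n{\bf U}_{\rm cl}$ at $h=0$ are
\begin{equation}\label{motion}
\begin{aligned}
\hat T_{2n}&=T_{2n}+\theta(\kappa^2,T_{2n-1})-\theta(\kappa^2,T_{2n+1}),\\
\hat T_{2n+1}&=T_{2n+1}+\theta(\kappa^2,\hat T_{2n})-\theta(\kappa^2,\hat T_{2n+2}).
\end{aligned}
\end{equation}
These are the classical discrete sine-Gordon equations for $\e^{NT_n}$.
Moving the factors $\rc$ in \eqref{U} to the left gives
${\bf U}={\bf U}_{\rm cl}\,({\bf U}_{\rm quant}+O(h))$, where
\begin{equation}\label{Uq}
{\bf U}_{\rm quant}=\prod_n\rb(\kappa^2,\e^{\hat T_{2n}}X_n)\,
\prod_n\rb(\kappa^2,\e^{T_{2n+1}}Z_n^{-1}Z_{n+1}).
\end{equation}
So each solution of \eqref{motion} defines a spin model, in general an
inhomogeneous one.

The constant background $\e^{T_{2n}}=\alpha$, $\e^{T_{2n+1}}=\beta$ is a
fixed point of \eqref{motion}. For generic $\kappa,\alpha,\beta$ apply
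Section~\ref{sec:dict} with $\la=\kappa^2$, $\mu=1$, $\e^Q=\beta$ and
$P=\log\alpha-\theta(\la,Q)$. Then $\e^{Q_{pq}}=\beta$ and
$\e^{P_{pq}}=\alpha$. By \eqref{ident} the factors in \eqref{Uq} are
$\Fb_{pq}(X_n)$ and $F_{pq}(Z_n^{-1}Z_{n+1})$, so that
\begin{equation}\label{transfer}
\langle\sigma|{\bf U}_{\rm quant}|\sigma'\rangle
=\prod_{n=0}^{L-1}\Wb_{pq}(\sigma_n-\sigma'_n)\,W_{pq}(\sigma'_{n+1}-\sigma'_n).
\end{equation}
This is the row-to-row transfer matrix of the chiral Potts model. Its modulus
is \eqref{modulus} with $(\Lambda,U,V)=(\kappa^{2N},\beta^N,\alpha^N)$, and
the trace of its $m$-th power is the partition function of the periodic
$L\times m$ square lattice. This proves (iv).

\section{Concluding remarks}

The substitution \eqref{dict} shows where the difference property is lost.
The spectral parameter of an edge is still a ratio, $b_j/b_i$. The weights
also depend on the background, through the products $c_ic_j$ and $d_id_j$,
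and the classical equations \eqref{six} tie these to the $b_i$. The same
equations, in the form \eqref{period}, are the conditions for the recurrences
\eqref{Frec} to close after $N$ steps. Thus the classical Yang-Baxter
equation and the periodicity of the chiral Potts weights impose the same
constraint, which is why they lead to the same curve.

\begin{thebibliography}{99}

\bibitem{AuY87}
Au-Yang, H., McCoy, B.~M., Perk, J.~H.~H., Tang, S., and Yan, M.-L.
Commuting transfer matrices in the chiral Potts models: Solutions of
star-triangle equations with genus $>1$.
Phys. Lett. A {\bf 123} (1987) 219--223.

\bibitem{BPA88}
Baxter, R.~J., Perk, J.~H.~H., and Au-Yang, H.
New solutions of the star-triangle relations for the chiral Potts model.
Phys. Lett. A {\bf 128} (1988) 138--142.

\bibitem{BS90}
Bazhanov, V.~V. and Stroganov, Yu.~G.
Chiral Potts model as a descendant of the six-vertex model.
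J. Stat. Phys. {\bf 59} (1990) 799--817.

\bibitem{FV93}
Faddeev, L. and Volkov, A.~Yu.
Abelian current algebra and the Virasoro algebra on the lattice.
Phys. Lett. B {\bf 315} (1993) 311--318.

\bibitem{BKP}
Bobenko, A., Kutz, N., and Pinkall, U.
The discrete quantum pendulum.
Phys. Lett. A {\bf 177} (1993) 399--404.

\bibitem{BBR}
Bazhanov, V.~V., Bobenko, A.~I., and Reshetikhin, N.~Yu.
Quantum discrete sine-Gordon model at roots of 1: Integrable quantum system
on the integrable classical background.
Commun. Math. Phys. {\bf 175} (1996) 377--400.

\bibitem{Baz08}
Bazhanov, V.~V.
Chiral Potts model and the discrete Sine-Gordon model at roots of unity.
arXiv:0809.2351 (2008).

\bibitem{AYP89}
Au-Yang, H. and Perk, J.~H.~H.
Onsager's star-triangle equation: Master key to integrability.
Adv. Stud. Pure Math. {\bf 19} (1989) 57--94.

\bibitem{Zhang}
Zhang, Z.
The Yang-Baxter equation for the chiral Potts model and integrable
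parafermions. arXiv:2606.11146 (2026), Appendix B.

\bibitem{Kas15}
Kashaev, R.
The Yang-Baxter relation and gauge invariance.
arXiv:1510.03043 (2015).

\bibitem{BS10}
Bazhanov, V.~V. and Sergeev, S.~M.
A master solution of the quantum Yang-Baxter equation and classical discrete
integrable equations. arXiv:1006.0651 (2010).

\bibitem{Yam26}
Yamazaki, M.
Root-of-unity limit of the $A_{n-1}$ lens elliptic gamma function solution of
the star-star relation. arXiv:2610.41438 (2026).

\bibitem{Vol05}
Volkov, A.~Yu.
Noncommutative hypergeometry.
Commun. Math. Phys. {\bf 258} (2005) 257--273.

\bibitem{CD13}
Chicherin, D. and Derkachov, S.
The R-operator for modular double.
arXiv:1309.0803 (2013).

\bibitem{TZ59}
Taussky, O. and Zassenhaus, H.
On the similarity transformation between a matrix and its transpose.
Pacific J. Math. {\bf 9} (1959) 893--896.

\bibitem{BR95}
Bazhanov, V.~V. and Reshetikhin, N.~Yu.
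Remarks on the quantum dilogarithm.
J. Phys. A {\bf 28} (1995) 2217--2226.

\bibitem{MS90}
Matveev, V.~B. and Smirnov, A.~O.
Some comments on the solvable chiral Potts model.
Lett. Math. Phys. {\bf 19} (1990) 179--185.

\end{thebibliography}

\end{document}
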